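\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\derlim}{lim^1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Sequential resolutions and strong shape]{Sequential resolutions and strong shape invariance of Steenrod--Sitnikov homology}
\author{Claude}
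\date{Autonomous unpublished manuscript}

\begin{abstract}
A metrizable space is a coronated ANR if the complement of some compact subset is an ANR.
We prove that these are precisely the metrizable spaces that have a sequential ANR resolution $\dots\to P_2\to P_1$.
The sequence $0\to\derlim H_{n+1}(P_i)\to H_n(X)\to\lim H_n(P_i)\to 0$ in Steenrod--Sitnikov homology, obtained by Melikhov for coronated polyhedra, is exact for all such resolutions.
For finite-dimensional separable $X$ it is exact for all sequential ANR expansions.

The restriction on dimension is needed: there is a $\sigma$-compact Polish space with the strong shape of a point and nontrivial Steenrod--Sitnikov homology.
This answers in the negative Sklyarenko's question whether this homology is an invariant of strong shape.
For locally compact separable metrizable spaces the question, in its functorial form, is independent of ZFC.
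For Steenrod--Sitnikov homotopy groups, both the exact sequence and strong shape invariance fail in all positive degrees, already for a coronated polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

If a compactum $X$ is the inverse limit of compact polyhedra $P_i$, then its Steenrod homology is described by Milnor's exact sequence \cite{Mi}
\begin{equation}\label{ses}
0\to\derlim H_{n+1}(P_i)\to H_n(X)\to\lim H_n(P_i)\to 0.\tag{$*$}
\end{equation}
For a general metrizable space $X$, the Steenrod--Sitnikov homology $H_n(X)$ is the direct limit of the Steenrod homology of its compact subsets.
It is thus defined by approximation from within, and its relation to ANRs that approximate $X$ from without is much less clear.

Melikhov \cite{M} found a large class of spaces where the compact theory survives.
A metrizable space is a {\it coronated polyhedron} (resp.\ {\it coronated ANR}) if removing a suitable compact subset from it leaves a polyhedron (resp.\ an ANR).
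Let us say that a generalized homology theory on closed pairs of metrizable spaces is {\it of Milnor type} if it satisfies map excision and additivity for null-sequences, as in \cite{M}.
Steenrod--Sitnikov homology with any coefficients is such a theory.
A theory is an {\it invariant of strong shape} on a class of spaces if, as a functor on this class, it factors through the strong shape category.

\begin{theorem}\label{melikhov} {\rm (Melikhov \cite[3.5, 5.3, 5.2]{M})}

(a) A metrizable space is a coronated ANR if and only if it has a sequential ANR resolution in which the images of all bonding maps are ANRs.

(b) For every theory of Milnor type and every sequential ANR resolution of a coronated polyhedron there is a natural exact sequence \eqref{ses}.

(c) Theories of Milnor type are invariants of strong shape on coronated polyhedra.
\end{theorem}

Our aim is to remove the extra hypotheses from these assertions and to find where they stop being true.

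\subsection{Sequential resolutions}

The first result solves \cite[Problem 1.9]{M}.

\begin{maintheorem}\label{A}
A metrizable space has a countable (equivalently, sequential) ANR resolution if and only if it is a coronated ANR.
\end{maintheorem}

Expansions, in the sense of Morita, are the homotopy counterpart of resolutions, and they are far more plentiful.
For instance, every space shape equivalent to a compactum or to a polyhedron has a sequential ANR expansion.

\begin{maintheorem}\label{B}
Let $X$ be a metrizable space and $\dots\to P_2\to P_1$ an inverse sequence of ANRs.
Steenrod--Sitnikov homology with any coefficients fits in an exact sequence \eqref{ses}, with the right-hand map induced by the projections $X\to P_i$, in each of the following cases:

(a) the $P_i$ form a resolution of $X$;

(b) the $P_i$ form an expansion of $X$, and $X$ is separable and finite-dimensional.

\noindent In case (a) the sequence is natural, and it exists for every theory of Milnor type.
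\end{maintheorem}

Part (a) is reduced to Theorem \ref{melikhov}(b) by means of Theorem \ref{A}.
Part (b) rests on a vanishing theorem for sheaves on the space of compact subsets (Theorem \ref{vanishing}).
The same theorem extends Petkova's exact sequence in \v Cech cohomology beyond locally compact spaces (Theorem \ref{petkova}).

\subsection{Strong shape invariance}

Sklyarenko \cite{Sk} asked whether Steenrod--Sitnikov homology is a strong shape invariant of paracompact spaces.
The question is recorded as open in \cite{M}, for metrizable spaces in \cite{M-I}, and in connection with locally compact spaces in \cite{BL}.
On the positive side we have the following.

\begin{maintheorem}\label{C}
(a) Theories of Milnor type are invariants of strong shape on coronated ANRs.

(b) If a map between finite-dimensional separable metrizable spaces induces isomorphisms on \v Cech cohomology with all coefficients (for instance, if it is a shape equivalence), then it induces isomorphisms on Steenrod--Sitnikov homology with all coefficients.
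\end{maintheorem}

In general, however, the answer is negative, and for a simple reason.

\begin{example}[Bernstein set]
Let $X$ be a subset of the Hilbert cube $I^\infty$ such that neither $X$ nor $I^\infty\but X$ contains a Cantor set.
The complement of an open neighborhood of $X$ is a countable compactum, hence a Z-set.
So all open neighborhoods of $X$ are contractible, and $X$ has the strong shape of a point (see Lemma \ref{trivial}).
But all compact subsets of $X$ are countable too, so distinct points of $X$ represent linearly independent elements of $H_0(X)$.
\end{example}

This space is not Borel, but its wildness is not the cause of the failure.

\begin{maintheorem}\label{D}
Every nonempty compact polyhedron $Q$ lies in a $\sigma$-compact, locally finite-dimensional Polish space $X$ such that
\begin{enumerate}
\item $X$ has the strong shape of a point;
\item $Q$ is a retract of every compactum $K$ with $Q\subset K\subset X$.
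\end{enumerate}
\end{maintheorem}

By (2), $h_*(Q)\to h_*(X)$ is injective for every homology theory $h_*$ with compact supports.
So {\it no nonzero homology theory with compact supports is an invariant of strong shape on Polish spaces.}
Since the constant sequence $pt$ is an expansion of $X$, finite-dimensionality in Theorems \ref{B}(b) and \ref{C}(b) cannot be weakened even to local finite-dimensionality.

Theorem \ref{C}(b) concerns maps rather than strong shape morphisms.
This restriction cannot be removed in ZFC.
By a {\it local compactum} we mean a locally compact separable metrizable space.

\begin{maintheorem}\label{E}
The statement that integral Steenrod--Sitnikov homology is an invariant of strong shape on local compacta is independent of ZFC.
Under the Continuum Hypothesis it fails already for the endomorphisms of one $2$-dimensional local compactum, which becomes a polyhedron after the removal of a closed ray.
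\end{maintheorem}

Only the negative half of Theorem \ref{E} is new.
The consistency of the statement follows from the work of Bannister, Bergfalk and Moore \cite{BBM}, \cite{Ba}.

We leave the following open.

\begin{problem}
Is separability needed in Theorems \ref{B}(b) and \ref{C}(b)?
Can strong shape invariance on finite-dimensional separable metrizable spaces be refuted in ZFC?
\end{problem}

\subsection{Steenrod--Sitnikov homotopy}

Let $\pi_n(X)$ be the direct limit of the Steenrod homotopy groups \cite{M1} of the compact subsets of $X$ containing the base point.
It is shown in \cite{M} that the analogue of \eqref{ses} fails for $\pi_0$ of coronated polyhedra.
Problems 1.12 and 1.13 there ask whether it holds for $n\ge 1$, and whether the $\pi_n$ are strong shape invariants of coronated polyhedra.
Both answers are negative.

\begin{maintheorem}\label{F}
There is a $3$-dimensional coronated polyhedron $X$ with the pointed strong shape of a point such that $\pi_n(X)$ is uncountable for every $n\ge 1$.
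For each sequential ANR resolution of $X$ and each $n\ge1$, both $\lim\pi_n(P_i)$ and $\derlim\pi_{n+1}(P_i)$ are trivial.
\end{maintheorem}

\subsection{Conventions}

Polyhedra carry the metric topology, and $\N=\{1,2,\dots\}$.
We use the standard facts about ANRs \cite{MS}, \cite{Sa}.
In particular, maps into ANRs have the homotopy extension property for closed pairs of metrizable spaces, and the paths in an ANR with given endpoints form an ANR.

An inverse system of metrizable spaces $X_k$, with bonding maps $p^n_k$ and compatible projections $p_k\colon X\to X_k$, is a {\it resolution} of $X$ if
\begin{enumerate}
\item[(B1)] every neighborhood of $p_k(X)$ in $X_k$ contains some $p^n_k(X_n)$;\footnote{In \cite{MS} this is required for neighborhoods of the closure of $p_k(X)$.
Given (B2), there is no difference.
If a closed $W\subset X_k$ misses $p_k(X)$, then (B2) applied to the cover by the sets $\{x\mid d(p_k(x),W)>1/m\}$ gives a $j$ such that the closure of $p_j(X)$ misses $(p^j_k)^{-1}(W)$.}
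\item[(B2)] every open cover of $X$ is refined by the preimage of an open cover of some $X_k$.
\end{enumerate}
Resolutions are expansions, and the ANR expansion of a space is unique and functorial in pro-homotopy.
The open neighborhoods of any subset of an ANR form an expansion of this subset \cite[\S I.4]{MS}.

\section{Coronated ANRs}

\subsection{Recognizing a coronated ANR}

The next proof follows the outline of \cite[3.2 and 3.3]{M}.
The additional point is its last paragraph, which makes the hypothesis on images unnecessary.

\begin{proof}[Proof of Theorem \ref{A}]
A countable directed set has a cofinal sequence, so by Theorem \ref{melikhov}(a) it suffices to show that a metric space $X$ with an ANR resolution $\dots\to X_2\to X_1$ is a coronated ANR.
The union of all open subsets of $X$ that are ANRs is an ANR, by Hanner's theorem.
Let $Z$ be its complement, and suppose that $Z$ is not compact.
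Then there are distinct points $x_n\in Z$ with no cluster points in $X$.
Choose a discrete family of open sets $O_n\ni x_n$.

For $x\in X$ let $\omega_k(x)$ be the infimum of $\diam p_k^{-1}(V)$ over all open $V\ni p_k(x)$.
Clearly $\omega_{k+1}\le\omega_k$.
We claim that there is a $k$ such that $\omega_k$ vanishes on $O_n$ for all $n\ge k$.
Otherwise for each $k$ there are $n_k\ge k$ and $y_k\in O_{n_k}$ with $\omega_k(y_k)>0$.
The sequence $y_k$ has no cluster points.
Hence $X$ is covered by open sets $W$ such that $\diam W<\omega_k(y_k)$ whenever $y_k\in W$.
By (B2), for some $k$ the point $p_k(y_k)$ has a neighborhood whose preimage lies in one such $W$.
Then $\omega_k(y_k)\le\diam W<\omega_k(y_k)$, which proves the claim.

By (B2) we may increase $k$ so that the preimage of some open cover of $X_k$ refines the cover formed by the $O_n$ and by $X\but\{x_1,x_2,\dots\}$.
Then the sequence $p_k(x_n)$ has no cluster points in $X_k$, and each $p_k(x_n)$ has an open neighborhood $V_n$ with $p_k^{-1}(V_n)\subset O_n$.
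For $n\ge k$ the function $\omega_k$ vanishes on $p_k^{-1}(V_n)$, so $p_k$ embeds this set.

Suppose that for every $n\ge k$ there is a point $w_n\in p^n_k(X_n)\but p_k(X)$ within $1/n$ of $p_k(x_n)$.
The $w_n$ form a closed set.
Its complement is a neighborhood of $p_k(X)$ containing no $p^n_k(X_n)$, contrary to (B1).
So for some $n\ge k$ the point $p_k(x_n)$ has an open neighborhood $V\subset V_n$ with $V\cap p^n_k(X_n)\subset p_k(X)$.

Let $U=p_k^{-1}(V)$ and $G=(p^n_k)^{-1}(V)$.
Then $p^n_k(G)\subset p_k(U)$, so we have a continuous map $(p_k|_U)^{-1}p^n_k\colon G\to U$.
It is a left inverse of $p_n|_U\colon U\to G$.
Since $G$ is open in $X_n$, it is an ANR, and hence so is its retract $U$.
But $U$ is an open neighborhood of $x_n\in Z$, a contradiction.
\end{proof}

\subsection{Domination by a coronated polyhedron}

\begin{lemma}\label{domination}
For every coronated ANR $X$ there are a coronated polyhedron $X'$ and maps $i\colon X\to X'$, $r\colon X'\to X$ with $ri\simeq\id_X$.
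\end{lemma}

\begin{proof}
Let $A=X\but Z$ be an ANR, where $Z$ is compact and, without loss of generality, nonempty.
Cover $A$ by the open sets $U$ with $\diam U<d(U,Z)$.
By Hanner's domination theorem \cite[6.6.2]{Sa} there are a polyhedron $P$, maps $u\colon A\to P$ and $v\colon P\to A$, and a homotopy $h_t$ from $\id_A$ to $vu$ each of whose tracks lies in an element of this cover.\footnote{The metric topology on $P$ is admissible here.
Indeed, $v$ is obtained by mapping a nerve affinely into a bounded convex set that contains $A$ as a neighborhood retract, and such an affine map is Lipschitz in the $\ell_1$ metric.}
Thus $d(h_t(a),a)<d(a,Z)$.

Barycentric coordinates place $P$ in the unit sphere of a space $\ell_1(V)$.
Define $e\colon P\to X\x\ell_1(V)$ by $e(y)=\big(v(y),\,d(v(y),Z)\,y\big)$.
This is an embedding whose image misses $Z\x\{0\}$, so $X'=e(P)\cup Z\x\{0\}$ is a coronated polyhedron.
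Let $r$ be the projection to $X$.
Let $i=eu$ on $A$ and $i(z)=(z,0)$ for $z\in Z$.
By the distance estimate, $i$ is continuous, and $h_t$ extends by $\id_Z$ to a homotopy from $\id_X$ to $ri$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B}(a) and \ref{C}(a)]
By Theorem \ref{A} both assertions are about coronated ANRs.
Fix $i$ and $r$ as in Lemma \ref{domination} for each of them.

The three groups in \eqref{ses} are homotopy functors of $X$, and the right-hand map is a natural transformation.
Let $\alpha'$ be the left-hand map for $X'$, given by Theorem \ref{melikhov}(b), and let $\alpha=r_*\alpha'i_*$.
Since $\alpha'$ commutes with $(ir)_*$, we have $i_*\alpha=\alpha'i_*$ and $\alpha r_*=r_*\alpha'$.
So the sequence for $X$ is a retract of the sequence for $X'$, and is therefore exact.
Naturality for $f\colon X\to Y$ follows from naturality for $ifr\colon X'\to Y'$.

For a strong shape morphism $F\colon X\to Y$ let $F_*=r_*(iFr)_*i_*$, where $(iFr)_*$ is given by Theorem \ref{melikhov}(c).
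Since $ri\simeq\id$, this respects composition and is the usual homomorphism when $F$ is a map.
\end{proof}

\section{Finite-dimensional spaces}

\subsection{Sheaves on the hyperspace}

Let $Y$ be a separable metric space and $\K$ the set of its compact subsets, including $\emptyset$.
We give $\K$ the upper Vietoris topology.
Its base consists of the sets $\br{O}=\{K\in\K\mid K\subset O\}$, where $O\subset Y$ is open.
Note that $\br{O}\cap\br{O'}=\br{O\cap O'}$ and $\K=\br{Y}$.

If $L\subset M$, then every neighborhood of the point $M\in\K$ contains the point $L$.
So the stalks of a sheaf $A$ of abelian groups on $\K$ form an inverse system, with bonding maps $A_M\to A_L$.
We call $A$ {\it pro-zero} if for each $L$ there is an $M\supset L$ such that this map vanishes.

An {\it upper set} is a nonempty $F\subset\K$ containing all compact supersets of its members.
An example is ${\uparrow}L=\{M\in\K\mid M\supset L\}$.

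\begin{lemma}\label{acyclic}
Given a family of upper sets $F_\lambda$ and abelian groups $G_\lambda$, there is a sheaf $J=J(F_\lambda,G_\lambda)$ on $\K$ with
\[J\br{O}=\prod_{\lambda\colon F_\lambda\cap\br{O}\ne\emptyset}G_\lambda,\]
the restriction maps being the projections.
It has $H^0(\K;J)=\prod_\lambda G_\lambda$ and $H^p(\K;J)=0$ for $p>0$.
\end{lemma}

\begin{proof}
Let $\br{O}=\bigcup_a\br{O_a}$.
For each $\lambda$ with $F_\lambda\cap\br{O}\ne\emptyset$ let $N_\lambda$ be the nerve of the cover of $F_\lambda\cap\br{O}$ by its intersections with the $\br{O_a}$.
Any finitely many simplexes of $N_\lambda$ are witnessed by finitely many members of $F_\lambda\cap\br{O}$.
Their union lies in some $O_a$, and $a$ spans a simplex of $N_\lambda$ with each of the given ones.
Hence $N_\lambda$ is contractible.

The augmented \v Cech complex of the cover with coefficients in $J$ is the product of the augmented cochain complexes of the $N_\lambda$ with coefficients in $G_\lambda$.
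So it is exact.
Thus $J$ is a sheaf on our base, and it has no higher \v Cech cohomology for covers of basic sets by basic sets.
As the base is closed under finite intersections, Cartan's criterion \cite[Tag 01EW]{St} shows that $J$ is acyclic on each basic set.
\end{proof}

\begin{theorem}\label{vanishing}
If $A$ is a pro-zero sheaf on $\K$, then $H^p(\K;A)=0$ for all $p\ge0$.
\end{theorem}

The diagonal argument below is of a kind familiar from the study of the Tukey order on $\K$, cf.\ \cite{GM}.

\begin{proof}
The germ of a global section at $L$ is the image of its germ at any $M\supset L$.
So $H^0(\K;A)=0$.
We will embed $A$ in a pro-zero sheaf $B$ with $H^*(\K;B)=0$.
Then $B/A$ is pro-zero and $H^p(\K;A)\simeq H^{p-1}(\K;B/A)$, so the theorem follows by induction.

For $K\in\K$ let $F_K$ be the upper set of all $M\supset K$ such that $A_M\to A_K$ vanishes.
Let $B$ be the kernel of the projection $J({\uparrow}K,A_K)\to J(F_K,A_K)$, where both families are indexed by $K\in\K$.
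This projection is onto, and it is an isomorphism on global sections.
So $H^*(\K;B)=0$ by Lemma \ref{acyclic}.
Explicitly, $B\br{O}$ consists of the families $(b_K\in A_K)_{K\subset O}$ such that $b_K=0$ whenever $F_K$ meets $\br{O}$.
The germs of a section of $A$ over $\br{O}$ form such a family, so $A$ embeds in $B$.

It remains to show that $B$ is pro-zero.
Fix $L\in\K$ and a countable base $\mathcal B$ of $Y$ closed under finite unions.
Call $O\in\mathcal B$ {\it bad} if every neighborhood of $L$ in $Y$ contains a compactum $K$ with $F_K\cap\br{O}=\emptyset$.
List the bad sets as $O_1,O_2,\dots$ (the list may be finite or empty).
Choose compacta $K_n$ in the $\frac1n$-neighborhood of $L$ with $F_{K_n}\cap\br{O_n}=\emptyset$.
Then $L^*=L\cup\bigcup_nK_n$ is compact.
Pick $M\in F_{L^*}$.
Since $M\in F_{K_n}$ for all $n$, no bad set contains $M$.

Every element of $B_M$ is represented by some $b\in B\br{O}$ with $M\subset O\in\mathcal B$.
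As $O$ is not bad, $L$ has an open neighborhood $N\subset O$ such that $F_K$ meets $\br{O}$ for all compact $K\subset N$.
Then $b$ restricts to zero on $\br{N}$.
Thus $B_M\to B_L$ vanishes.
\end{proof}

\begin{lemma}\label{tower}
Suppose that $Y$ is not compact and that the stalks of a sheaf $A$ on $\K$ form a pro-group isomorphic to an inverse sequence $\dots\xrightarrow{\pi}G_2\xrightarrow{\pi}G_1$.
Then $H^0(\K;A)\simeq\lim G_i$, $H^1(\K;A)\simeq\derlim G_i$ and $H^p(\K;A)=0$ for $p\ge2$.
\end{lemma}

\begin{proof}
Represent the isomorphism by compacta $L_1\subset L_2\subset\cdots$ and homomorphisms $\phi_i\colon A_{L_i}\to G_i$ commuting with the bonding maps.
Since $Y$ is not compact, we may enlarge the $L_i$ so that no compactum contains all of them.
For $M\in\K$ let $i(M)$ be the number of those $i$ with $L_i\subset M$, and put $G_0=0$.

Define $d\colon J({\uparrow}L_i,G_i)\to J({\uparrow}L_{i+1},G_i)$ by $(dg)_i=g_i-\pi(g_{i+1})$.
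Some open neighborhood of $M$ in $Y$ does not contain $L_{i(M)+1}$.
So on the stalks at $M$, $d$ is a map $\prod_{i\le i(M)}G_i\to\prod_{i<i(M)}G_i$, which is onto and has kernel $G_{i(M)}$.
By Lemma \ref{acyclic} the cohomology of $A'=\ker d$ is that of the two-term complex $\prod G_i\to\prod G_i$ which defines $\lim$ and $\derlim$.

The formula $s\mapsto\big(\phi_i(s_{L_i})\big)_i$ defines a map of sheaves $A\to A'$.
On stalks it is a level map $A_M\to G_{i(M)}$ representing the given isomorphism of pro-groups.
Hence its kernel and cokernel are pro-zero.
By Theorem \ref{vanishing} it induces an isomorphism on cohomology.
\end{proof}

\subsection{Petkova-type exact sequence}

When $Y$ is locally compact, $\K$ has a cofinal sequence and the hypothesis of the next theorem holds automatically.
For constant coefficients this case is due to Petkova \cite{Pe}.

\begin{theorem}\label{petkova}
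Let $\F$ be a sheaf on a non-compact separable metrizable space $Y$.
Suppose that for each $q$ the pro-group $\{H^q(K;\F)\}_{K\in\K}$ is isomorphic to an inverse sequence $(G^q_i)$.
Then there are exact sequences
\[0\to\derlim G^{q-1}_i\to H^q(Y;\F)\to\lim G^q_i\to0,\]
where the right-hand map is induced by restriction to compact subsets.
\end{theorem}

\begin{proof}
The map $\iota\colon Y\to\K$, $y\mapsto\{y\}$, is continuous, since $\iota^{-1}\br{O}=O$.
The stalk of $R^q\iota_*\F$ at $K$ is $\colim_{O\supset K}H^q(O;\F)=H^q(K;\F)$.
By Lemma \ref{tower} the Leray spectral sequence $H^p(\K;R^q\iota_*\F)\Rightarrow H^{p+q}(Y;\F)$ is concentrated in the columns $p=0,1$, and it reduces to the required sequences.
Its edge map sends a class to the family of its germs, that is, of its restrictions to compacta.
\end{proof}

This spectral sequence is a variant of the one constructed by Melikhov \cite{M-II} over the order complex of the hyperspace with the Hausdorff metric.
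The idea of passing from it to homology by Sitnikov duality is also taken from there.
What we add is Theorem \ref{vanishing}, which allows one to compute the second term from the pro-groups alone.

\subsection{Milnor-type exact sequence}

Let $S^m=\R^m\cup\{\infty\}$.
Sitnikov duality \cite{Si} gives, for every nonempty $X\subset\R^m$ and every abelian group $G$, isomorphisms
\[\tilde H_n(X;G)\simeq H^{m-n-1}(S^m\but X,\,\infty;\,G),\]
natural with respect to inclusions.
They are the direct limit of Steenrod's duality isomorphisms for the compact subsets of $X$.

\begin{theorem}\label{fd}
Let $X$ be a nonempty finite-dimensional separable metrizable space.
Suppose that for each $n$ its reduced homology pro-group in degree $n$ with coefficients in $G$ is isomorphic to an inverse sequence $(G_{n,i})$.
Then there are exact sequences
\[0\to\derlim G_{n+1,i}\to\tilde H_n(X;G)\to\lim G_{n,i}\to0,\]
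where the right-hand map is the canonical one.
\end{theorem}

\begin{proof}
Embed $X$ in $\R^{m-1}\subset\R^m$.
Then $Y=S^m\but X$ is not compact.
Let $\F$ be the constant sheaf $G$ on $Y\but\{\infty\}$, extended to $Y$ by zero.
The compact subsets $K$ of $Y$ containing $\infty$ are cofinal in $\K$.
Their complements $U$ are precisely the open neighborhoods of $X$ in $\R^m$, and so form an expansion of $X$.
Duality identifies the restriction $H^{m-n-1}(Y;\F)\to H^{m-n-1}(K;\F)$ with the map $\tilde H_n(X;G)\to\tilde H_n(U;G)$, compatibly for all $K$.
Now apply Theorem \ref{petkova} with $q=m-n-1$.
\end{proof}

Theorem \ref{B}(b) is the case $G_{n,i}=\tilde H_n(P_i;G)$, after adding the summand $G$ in degree $0$.

\begin{proof}[Proof of Theorem \ref{C}(b)]
Let $f\colon X\to X'$ be the given map, where $\emptyset\ne X\subset\R^a$ and $X'\subset\R^b$.
Consider its mapping cone
\[Z=\big\{\big((1-t)f(x),\,t(1-t)x,\,t\big)\mid x\in X,\ 0\le t\le1\big\}\cup X'\x\{(0,0)\}\subset\R^{b+a+1}.\]
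The open subset $\{t<1\}$ of $Z$ deformation retracts onto $X'$, the open subset $\{t>0\}$ is contractible, and their intersection is $X\x(0,1)$.
By the Mayer--Vietoris sequences, $\tilde H^*(Z;E)=0$ for all groups $E$, and it suffices to prove that $\tilde H_*(Z;G)=0$.

Let $U$ be an open neighborhood of $Z$, and embed $\tilde H_n(U;\Z)$ in a divisible group $E$.
This embedding is an element of $\operatorname{Hom}(\tilde H_n(U;\Z),E)=\tilde H^n(U;E)$.
It restricts to zero on $Z$, hence on some open neighborhood $V\subset U$ of $Z$.
Thus $\tilde H_n(V;\Z)\to\tilde H_n(U;\Z)$ vanishes.
So the reduced integral homology pro-groups of $Z$ are zero.
By the universal coefficient formula, the same holds with coefficients in $G$.
Theorem \ref{fd} now gives $\tilde H_*(Z;G)=0$.
\end{proof}

\section{Spaces of trivial strong shape}

The following is a standard consequence of the definitions.

\begin{lemma}\label{trivial}
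If every map from a nonempty metrizable space $X$ to an ANR is null-homotopic, then $X$ has the strong shape of a point.
The same holds in the pointed category.
\end{lemma}

\begin{proof}
It suffices to check that $X\to pt$ is a strong expansion \cite[\S\S7, 8]{Mard}.
This means two things for each ANR $P$.
First, every map $X\to P$ is homotopic to a constant one.
Second, every homotopy $X\x I\to P$ between constant maps is homotopic rel $X\x\partial I$ to one that factors through $I$.
The second condition is the first one for an ANR of paths in $P$ with given endpoints.
\end{proof}

\subsection{A Polish space}

Call a subset of $\R^m$ {\it constructible} if it is bounded and is a finite union of locally compact sets.
Such a set is $\sigma$-compact and $G_\delta$.
When $X$ consists of two points, the next construction gives a space resembling the comb and flea.

\begin{lemma}\label{step}
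Every nonempty constructible $X\subset\R^m$ lies in a constructible $X^+\subset\R^{m+2}$ such that
\begin{enumerate}
\item[(i)] $X$ is contractible in every open neighborhood of $X^+$;
\item[(ii)] every continuum in $X^+$ that meets $X$ lies in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=L_1\cup\dots\cup L_r$, where each $L_j$ is locally compact, so that $\bar L_j\but L_j$ is compact.
Let $\delta_j(y)=\min\big(1,d(y,\bar L_j\but L_j)\big)$, where $d(y,\emptyset)=\infty$.
Let $R$ be the compact set of all $(x,y)\in\bar X\x\bar X$ such that $y\in\bar L_j$ and $|x-y|\le\delta_j(y)$ for some $j$.
Write $R(x)=\{y\mid(x,y)\in R\}$.
Then
\begin{enumerate}
\item[(R1)] $R(x)\subset X$ for every $x\in X$;
\item[(R2)] every $y\in X$ lies in $R(x)$ for all $x\in\bar X$ sufficiently close to $y$.
\end{enumerate}
Indeed, if $y\in\bar L_j\but L_j$, then $|x-y|\le\delta_j(y)$ forces $y=x$; and if $y\in L_j$, then $\delta_j(y)>0$.

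The $1$-Lipschitz functions $\bar X\to[0,1]$ form a compactum in the uniform metric.
Let $z\mapsto\eps_z$ be a continuous map of the Cantor set $C\subset\R$ onto it.
Let
\[S=\{(x,z)\in\bar X\x C\mid \eps_z>0\text{ on }R(x)\}.\]
The complement of $S$ is the projection of a compact set, so $S$ is open in $\bar X\x C$.

Realize the join $\bar X*C$ in $\R^{m+2}$ as the set of points $[x,z,t]=((1-t)x,\,tz,\,t)$ with $0\le t\le1$.
We identify $[x,z,0]$ with $x$, and let
\[X^+=X\cup\{[x,z,t]\mid x\in X,\ (x,z)\in S,\ 0<t<1,\ t\ge\eps_z(x)\}\cup\{(0,z,1)\mid z\in C\}.\]
The middle term is the intersection of $X\x C\x(0,1)$ with an open and a closed subset of $\bar X\x C\x(0,1)$.
So $X^+$ is constructible.

(i) Let $U$ be an open neighborhood of $X^+$, and let $\Delta\ge1$ be the diameter of the join.
The function $x\mapsto\min\big(1,d(x,\R^{m+2}\but U)\big)/2\Delta$ on $\bar X$ equals $\eps_z$ for some $z$.
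It is positive on $X$, so $X\x\{z\}\subset S$ by (R1).
Let $x\in X$.
If $t\ge\eps_z(x)$, then $[x,z,t]\in X^+$.
If $t<\eps_z(x)$, then $[x,z,t]$ is within $\Delta\eps_z(x)$ of $x$, and so lies in $U$.
Hence $(x,t)\mapsto[x,z,t]$ contracts $X$ in $U$.

(ii) Suppose that a continuum $\Gamma\subset X^+$ meets both $X$ and $X^+\but X$.
The set $\Gamma\but X=\Gamma\cap\{t>0\}$ is open in $\Gamma$.
By the boundary bumping theorem \cite[Ch.\ V]{Na}, the closure of any of its components meets $X$.
The coordinate $z\in C$ is continuous where $t>0$, so it is constant on this component.
Thus there are a $z\in C$ and points $[x_k,z,t_k]\in X^+$ with $t_k>0$, $t_k\to0$ and $x_k\to x\in X$.
Since $\eps_z(x_k)\le t_k$, we get $\eps_z(x)=0$.
But for large $k$ we have $(x_k,z)\in S$ and, by (R2), $x\in R(x_k)$.
So $\eps_z(x)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Embed $X_0=Q$ in a Euclidean space and let $X_{k+1}=X_k^+$.
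Let
\[X=\bigcup_{k\ge0}X_k\x[k,k+1]\subset\ell_2\x[0,\infty),\]
and identify $Q$ with $Q\x\{0\}$.
This is a locally finite union of finite-dimensional $\sigma$-compact $G_\delta$ sets.
So $X$ is locally finite-dimensional, $\sigma$-compact and Polish.

(2) The projection to $\ell_2$ takes $K$ onto a compactum $K'$ in some $X_k$ and is the identity on $Q$.
By (ii) and induction, the components of $Q$ are components of $K'$.
So $Q$ has arbitrarily small clopen neighborhoods in $K'$.
Being an ANR, $Q$ is a retract of one of them, hence of $K'$, hence of $K$.

(1) Fix a base point $a\in Q$.
A map from $X_{k+1}$ to an ANR extends, up to homotopy, to an open neighborhood of $X_{k+1}$.
So by (i) its restriction to $X_k$ is null-homotopic.
By homotopy extension, this null-homotopy can be chosen to fix the image of $a$.
Thus
\begin{equation}\label{null}
\text{each pointed map from $X_{k+1}$ to an ANR is null-homotopic rel $a$ on $X_k$.}\tag{$\dagger$}
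\end{equation}

Let $f\colon X\to P$ be a map to an ANR.
After a homotopy, $f$ sends the ray $\{a\}\x[0,\infty)$ to a point $b$.
Its restriction to $X_k\x\{k\}$ is homotopic rel $a$ to its restriction to $X_k\x\{k+1\}$, which is null-homotopic rel $a$ by \eqref{null}.
So after another homotopy, $f$ also sends every $X_k\x\{k\}$ to $b$.
Then the restriction of $f$ to $X_k\x[k,k+1]$ amounts to a pointed map $g_k\colon X_k\to\Omega P$.

Define $H\colon X\x I\to P$ to be $f$ on $X\x\{0\}$, constant on $X\x\{1\}$, and $H(x,k,s)=g_k(x)(s)$ for $x\in X_k$.
The obstruction to extending $H$ over $X_k\x[k,k+1]\x I$ is the class of $g_k\cdot(g_{k+1}|_{X_k})\cdot g_k^{-1}$ in the group of homotopy classes of pointed maps $X_k\to\Omega P$.
It is trivial by \eqref{null}, applied to the ANR $\Omega P$.
So $f$ is null-homotopic, and Lemma \ref{trivial} applies.
\end{proof}

\subsection{A coronated polyhedron}

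\begin{proof}[Proof of Theorem \ref{F}]
Let $A$ be a $2$-dimensional spine of the punctured Poincar\'e homology sphere.
It is acyclic, so its suspension is contractible.
Its fundamental group has order $120$, so its universal cover is homotopy equivalent to a wedge of $119$ two-spheres.
By Hilton's theorem, $\pi_n(A)\ne0$ for all $n\ge1$.

Embed $A$ as a subpolyhedron of $\R^d$ with base point $0$.
In the $j$th summand of the Hilbert sum of countably many copies of $\R^d\x\R$, let $C_j$ be the cone with base $A_j=\frac1jA\x\{0\}$ and vertex $(0,1)$.
Let $X=\bigcup_jC_j$, with base point $0$.
Since $X\but\{0\}$ is the disjoint union of the polyhedra $C_j\but\{0\}$, the space $X$ is a $3$-dimensional coronated polyhedron.

Let $f\colon X\to P$ be a map to an ANR.
Write $C_j^h$ for the part of $C_j$ of height at most $h$.
If $i$ is large and $h>0$ is small, then $N=\bigcup_{j>i}C_j^h$ lies in a small ball about $0$.
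So after a homotopy rel $0$, $f$ is constant on $N$.
For $j>i$ the map $f|_{C_j}$ is null-homotopic rel $C_j^h$, since $C_j/C_j^h$ is the suspension of $A$.
For $j\le i$ it is null-homotopic rel $0$.
These homotopies combine into a continuous null-homotopy of $f$ rel $0$, because $N$, $C_1,\dots,C_i$ and the closures of the $C_j\but C_j^h$ with $j>i$ form a locally finite closed cover.

By Lemma \ref{trivial}, $X$ has the pointed strong shape of a point.
Moreover, in any sequential ANR resolution of $X$ each projection $X\to P_i$ is null-homotopic, and hence so is some bonding map $P_j\to P_i$.
So $\lim$ and $\derlim$ of the homotopy groups are trivial.

Given any elements $\alpha_j\in\pi_n(A_j)$, their infinite concatenation is a continuous spheroid in the compactum $\bigcup_jA_j$.
It defines an element $\alpha\in\pi_n(X)$.
A compactum $K\subset X$ containing $\bigcup_jA_j$ misses the vertex of $C_j$ for all large $j$.
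For such $j$, define a retraction $K\to A_j$ by projecting $K\cap C_j$ from the vertex and sending the rest of $K$ to $0$.
It takes the class of our spheroid in the Steenrod homotopy group of $K$ to $\alpha_j$.
So $\alpha$ determines the sequence $(\alpha_j)$ up to finitely many terms.
Hence $\pi_n(X)$ is uncountable.
\end{proof}

\section{Local compacta}

Strong homology is an invariant of strong shape, and it agrees with Steenrod homology on compacta \cite{Mard}.
It is consistent with ZFC that it has compact supports on local compacta.
This was shown in \cite{BBM} using a weakly compact cardinal, and in \cite{Ba} without large cardinals.
In such a model it is naturally isomorphic to Steenrod--Sitnikov homology on local compacta.
This gives one half of Theorem \ref{E}.

Let $D=\N\x\N$, and write $|s|=i$ for $s=(i,j)\in D$.
Call $T\subset D$ {\it thin} if it meets each column $\{i\}\x\N$ in a finite set.
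A family of functions $\phi_T\colon T\to\Z$, indexed by the thin sets, is {\it coherent} if any two of them agree at all but finitely many points of their common domain.
It is {\it trivial} if some $\psi\colon D\to\Z$ agrees with each $\phi_T$ at all but finitely many points of $T$.
Nontrivial coherent families exist under the Continuum Hypothesis, by a theorem of Marde\v si\'c and Prasolov \cite{MP}.
So the other half of Theorem \ref{E} follows from the next result.

\begin{theorem}
There is a $2$-dimensional local compactum $X$, containing a closed ray with polyhedral complement, that has the following property.
If the action of the maps $X\to X$ on $H_1(X;\Z)$ extends to an action of the monoid of strong shape morphisms $X\to X$, then every coherent family is trivial.
\end{theorem}

\begin{proof}
{\it The space.}
Give $\mathbb C^D\x[0,\infty)$ the product topology.
For $s\in D$ let $B_s$ be the set of points $(w,u)$ such that $u\le|s|$, $w_{s'}=0$ for $s'\ne s$, and $w_s=(|s|-u)(\zeta-1)$ for some $\zeta$ in the unit circle.
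This is a cone over a circle, and it meets the ray $\{0\}\x[0,\infty)$ in a segment.
Let $X$ be the union of the ray and all the $B_s$.
The function $u$ is proper on $X$, so $X$ is a local compactum.

The set $\{u\le n\}$ deformation retracts onto $\{u=n\}$, which is a Hawaiian earring with circles indexed by $\{s\mid |s|>n\}$.
Hence $H_1(X)=\Z^D/M$, where $M$ consists of the functions supported in finitely many columns.
For $\psi\colon D\to\Z$ let $m_\psi\colon X\to X$ preserve $u$ and act on each $B_s$ by $\zeta\mapsto\zeta^{\psi(s)}$.
Then $m_\psi m_\chi=m_{\psi\chi}$, and $m_\psi$ acts on $H_1(X)$ as multiplication by $\psi$.

{\it A resolution.}
Let $t\colon D\to\{0,1,2,\dots\}$ be finite-to-one.
For every $s$ with $t(s)>0$, collapse each circle of $B_s$ at a level $u\le t(s)$ to the point of the ray at that level.
The result is a locally finite $2$-complex $X_t$, and the quotient map $p_t\colon X\to X_t$ is proper.
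For $t'\le t$ there is a bonding map $X_{t'}\to X_t$.
The system is directed, since the minimum of two finite-to-one functions is finite-to-one.

Condition (B1) holds since each $p_t$ is onto.
To check (B2), take an open cover of $X$.
By compactness there are finite sets $F_1\subset F_2\subset\cdots$ exhausting $D$ with the following property: each subset of $\{u\le n\}$ on which $u$ and all $w_s$ with $s\in F_n$ are constant lies in an element of the cover.
Let $t(s)=\min\{n\ge0\mid s\in F_{n+1}\}$.
If $n\in\N$ is least with $u\le n$, then no circle indexed by $F_n$ is collapsed at level $u$.
So each fiber of $p_t$ lies in an element of the cover.
Since $p_t$ is closed, (B2) follows.

The strong shape endomorphisms of $X$ can therefore be identified with the endomorphisms of $(X_t)$ in Ho(pro-Top), the localization of pro-Top at the level homotopy equivalences \cite{CS}, \cite{Mard}.
Let $X_t'\subset X_t$ be the union of the ray and the images of the $B_s$ with $t(s)>0$.
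The omitted $B_s$ are disks attached along arcs, so $X'_t$ is a deformation retract of $X_t$.
The $X_t'$ form a subsystem, on which each $m_\psi$ induces a level map.
We may thus use $(X'_t)$ instead of $(X_t)$.

{\it A strong shape morphism.}
The set $D_t=\{s\mid t(s)<|s|\}$ is thin, and the map $m_\psi\colon X'_t\to X'_t$ depends only on $\psi|_{D_t}$.
Moreover, suppose that $\psi$ and $\chi$ differ at only finitely many points of $D_t$.
Let $t'$ be $0$ at these points and equal to $t$ elsewhere.
Then $m_\psi$ and $m_\chi$ agree after composition with the bonding map $X'_{t'}\to X'_t$.

Let $(\phi_T)$ be a coherent family, each $\phi_T$ being extended to $D$ by zero.
By the previous paragraph, the maps $m_{\phi_{D_t}}\colon X'_t\to X'_t$ define an endomorphism $\Phi$ of $(X_t')$ in pro-Top.
For the same reason
\[m_{1_T}\Phi=m_{\phi_T}\]
in pro-Top for every thin $T$, where $1_T$ is the indicator function.
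Hence this equality also holds in the strong shape category.

Suppose that strong shape morphisms act on $H_1(X)=\Z^D/M$ as in the statement, and let $\Phi_*[1_D]=[\psi]$.
Applying both sides of the last equality to $[1_D]$, we get $1_T\psi-\phi_T\in M$.
This function is supported in the thin set $T$ and in finitely many columns, so its support is finite.
Thus $\psi$ trivializes the family.
\end{proof}

\end{document}
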